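\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Fin}{\mathbf{Fin}}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\PP}{\mathcal P}
\newcommand{\T}{\mathcal T}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Ob}{\mathbb O}
\newcommand{\Eq}{\mathbb E}
\newcommand{\Mo}{\mathbb M}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Cyc}{\mathrm{Cyc}}

\begin{document}
\title{The exactness notions which characterise\\ pretoposes and diexact categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Garner characterised pretoposes and diexact categories by exactness conditions on pushouts. We determine which exactness conditions give such characterisations. Conditions valid in all pretoposes characterise them amongst Barr-exact categories if and only if they fail in each of four explicit categories. For diexact categories there is a similar list of five, and both numbers are optimal. Without the assumption of Barr-exactness we still give a necessary and sufficient criterion for characterising pretoposes, but show that the least number of test categories is then $2^{\aleph_0}$.
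\end{abstract}

\section{Introduction}
Every Boolean function can be built from conjunction and negation. There are many statements of this sort, and Post's theorem~\cite{Post} accounts for all of them: a set of Boolean functions generates the rest just when it lies in none of five maximal classes.

Exactness notions can also be built from one another. Garner~\cite{Garner} calls a finitely complete category \emph{diexact} when its Mal'cev (or difunctional) relations have pushouts which are pullback-stable and are pullbacks, and \emph{amalgamable} when the same holds for its spans of monomorphisms. He proves that the pretoposes are the diexact categories with a strict initial object, and that the diexact categories are the Barr-exact amalgamable ones. An $\infty$-categorical relative of the first statement appears in~\cite{Hoyois}. Since Garner and Lack~\cite{GL} have defined exactness notions in general, one may ask, as Post did, for \emph{all} the statements of this kind. This is part of the problem of classifying exactness notions, which is framed in~\cite{DTY}. Even small cases have been unclear: Di Liberti and Ye~\cite[Section~5]{DY} leave open whether Barr-exactness and an exact coproduct $1+1$ together generate the notion of pretopos.

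We prove four theorems. Theorem~\ref{thm:general} gives a necessary and sufficient condition for an arbitrary exactness notion to be that of pretopos. Like S\l upecki's criterion for clones~\cite{Slupecki}, it asks only for a few operations which are non-degenerate in a weak sense. Theorem~\ref{thm:four} turns this into a finite test when Barr-exactness is given: the notion must hold in all pretoposes and fail in four particular categories. Garner's characterisation of pretoposes is one instance, and the third test category answers the question of Di Liberti and Ye in the negative. Theorem~\ref{thm:five} does the same for diexactness, with five categories. It shows, for example, that in Garner's second theorem one need only amalgamate spans of \emph{regular} monomorphisms and spans $1\leftarrow E\to 1$ with $E$ subterminal. Neither list can be shortened; thus, above Barr-exactness, exactly four notions are maximal strictly below that of pretopos, and exactly five strictly below diexactness. One would naturally hope for a finite test which does not presuppose Barr-exactness. Theorem~\ref{thm:continuum} shows that there is none: exactly $2^{\aleph_0}$ test categories are needed.

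We use Garner's results to recognise diexactness as an exactness notion, and do not offer new proofs of them. Our arguments with retractions and constant elements are in the style of Trnkov\'a's work on set functors~\cite{Trnkova}. The extraction of a disjunction of equations in the proof of Theorem~\ref{thm:five} adapts a familiar device for relations definable from equality; compare~\cite{BCP}.

\section{The results}
We begin with the part of~\cite{GL} that we need. \emph{Topos} means Grothendieck topos, and subcategories are full and replete. Categories whose exactness is in question are taken to be essentially small, as may be arranged by enlarging the universe.

A \emph{weight} is an object $\varphi$ of $\PP\K=[\K^{\mathrm{op}},\Set]$, for some small finitely complete $\K$. We view $\K$ as a theory, and a left exact $M\colon\K\to\E$ as a model. When $\E$ is a topos, $M$ extends to an inverse image functor $M^*\colon\PP\K\to\E$, and we put $\varphi(M)=M^*\varphi$. This construction commutes with inverse image functors, and so is pointwise in functor categories. Given a class $\Phi$ of weights, a subcategory of a topos is \emph{$\Phi$-closed} if it is closed under finite limits and contains $\varphi(M)$ whenever $\varphi\in\Phi$ and $M$ takes values in it. Preimages of $\Phi$-closed subcategories under inverse image functors are $\Phi$-closed. Let $\Phi[\K]$ be the least $\Phi$-closed subcategory of $\PP\K$ containing the representables, and say that $\Phi$ \emph{entails} $\psi$ if $\psi\in\Phi[\K]$. In that case every $\Phi$-closed subcategory is $\psi$-closed, as one sees by taking its preimage under $M^*$. We may thus substitute entailed weights into one another, and shall do so freely.

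By~\cite[Theorem~4.1]{GL}, a small finitely complete $\C$ is \emph{$\Phi$-exact} just when it is equivalent to a $\Phi$-closed subcategory of a topos. The topos may always be taken to be that of sheaves on $\C$ for the canonical topology. Indeed, given the embedding $J\colon\C\to\E$, the maps inverted by $J^*\colon\PP\C\to\E$ are those inverted by sheafification for some topology, which is subcanonical because $J$ is fully faithful. If $\varphi(JM)\cong Jc$, then the comparison $\varphi(yM)\to yc$ is one of these maps. In particular, a category which is $\Phi$-exact and $\Psi$-exact is $(\Phi\cup\Psi)$-exact.

We shall work mostly with four theories. Weights on each are the same as $\Set$-valued functors on its finite models.
\begin{itemize}
\item $\Ob$ is the theory of objects, so $\PP\Ob=[\Fin,\Set]$. We write $X$ for the generic object and $U$ for the image of $X\to1$.
\item $\Eq$ is the theory of \emph{setoids}, or objects with an equivalence relation. We write $(X,R)$ for the generic model and $Q$ for its quotient.
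\item $\Mo$ is the theory of a monomorphism $C\rightarrowtail A$, and $\Sp$ that of a span $A\leftarrowtail C\rightarrowtail B$. These letters also denote the generic models. We write $P$ for the image of $C\to1$, and $D\in\PP\Sp$ for $A+_CB$.
\end{itemize}
The Barr-exact categories are the $Q$-exact ones, and the lextensive categories are the $\{0,+\}$-exact ones, where $0$ and $+$ are the weights for the initial object and for binary coproducts~\cite[Section~5]{GL}. So the pretoposes are the $\{0,+,Q\}$-exact categories. By~\cite{Garner}, diexactness amounts to Barr-exactness with amalgamability, and a small diexact category has a full embedding into a topos preserving finite limits and Mal'cev pushouts. So the diexact categories are the $\{Q,D\}$-exact ones. We say that $\Phi$ \emph{characterises} the class of $\Phi$-exact categories.

A weight $\varphi$ is \emph{coherent} if it is finitely generated, and so is each pullback of two maps from representables to $\varphi$. The coherent weights on $\K$ form its pretopos completion $\{0,+,Q\}[\K]$; see~\cite[Section~D3.3]{Johnstone}. For our four theories, every finitely generated functor is coherent: any $n$ elements of a finite model lie in a retract with at most $n+3$ elements, so that subfunctors of representables are finitely generated. We call $\varphi$ \emph{connected} if its value at the terminal model in $\Set$ is a singleton. If all weights in $\Phi$ are coherent, or all connected, then so are all those which $\Phi$ entails. Our first task is to see which weights can occur in a characterisation at all.

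\begin{Prop}\label{prop:valid}
Every pretopos is $\varphi$-exact if and only if $\varphi$ is coherent. Every diexact category is $\varphi$-exact if and only if $\varphi$ is coherent and connected.
\end{Prop}
\begin{proof}
Coherent weights are entailed by $\{0,+,Q\}$, and so hold in all pretoposes. Suppose conversely that $\varphi\in\PP\K$ does. Let $\kappa$ be an infinite cardinal exceeding the number of maps of $\K$ and of elements of $\varphi$. Let $\C$ be a skeleton of the pretopos of coherent weights on $\K$, and $\C'$ a $\kappa$-saturated elementary extension of $\C$ in the language of categories. Then $\C'$ is a pretopos, and $\C\to\C'$ is a conservative pretopos functor. Embed $\C'$ as a $\{0,+,Q,\varphi\}$-closed subcategory of a topos $\E$. For the resulting model $M\colon\K\to\E$, the restriction of $M^*$ to $\C$ is isomorphic to $\C\to\C'$.

Suppose that $S\in\PP\K$ has fewer than $\kappa$ elements, that its finitely generated subobjects $S_i$ are coherent, and that $M^*S\in\C'$. We claim that $S$ is finitely generated. The object $M^*S$ is the directed union in $\E$ of the $M^*S_i$. Were these all proper subobjects, saturation would give a proper subobject in $\C'$ containing them all, which is impossible. So $M^*S_i=M^*S$ for some $i$. By conservativity $S_j=S_i$ whenever $S_j\supset S_i$, proving the claim. Apply it first to the pullbacks $yk\times_\varphi yk'\subset y(k\times k')$, which $M^*$ sends into $\C'$. These are therefore finitely generated, and we may now apply the claim to $\varphi$ itself. Hence $\varphi$ is coherent.

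If every diexact category is $\varphi$-exact, then $\varphi$ is coherent by the above. Let $n$ be its value at the terminal model. The diexact category of finite pointed sets is a $\varphi$-closed subcategory of a non-degenerate topos, and so contains the constant sheaf $n$. Each of its objects has exactly one global element, whence $n=1$.

Finally, $\mathcal L=\{Q,D\}[\K]$ is closed under images and binary unions, and so contains the non-empty finitely generated subobjects of its objects. A coherent connected $\varphi$ is a union of images $I_1,\dots,I_n$ of representables, with $n\geqslant1$. Each $I_j$ is the quotient of a representable by a finitely generated equivalence relation, and so lies in $\mathcal L$. For $j>1$, the subobject $(I_1\cup\dots\cup I_{j-1})\cap I_j$ of $I_j$ is finitely generated, and is non-empty by evaluation at the terminal model. So it too lies in $\mathcal L$, and applying $D$ repeatedly gives $\varphi\in\mathcal L$.
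\end{proof}

We need two tools for showing that a weight is entailed. The first is modelled on the standard fact that the unit of a non-trivial monad $T$ on $\Set$ is the equaliser of $T\eta$ and $\eta T$.

\begin{Lem}\label{lem:equaliser}
Let $\psi\in\PP\K$ be one of $X\in\PP\Ob$, $Q\in\PP\Eq$ and $D\in\PP\Sp$. Any monomorphism $\eta\colon\psi\to G$ with $G\in\Phi[\K]$ is the equaliser of a pair of maps of $\Phi[\K]$. In particular, $\Phi$ then entails $\psi$.
\end{Lem}
\begin{proof}
As a functor from models to sets, $\psi$ has a right adjoint $\Delta$ with $\psi\Delta=1$, sending $Z$ to $Z$, to $(Z,=)$ or to the identity span on $Z$. Thus $\eta_M$ transposes to $\bar\eta_M\colon M\to\Delta GM$, and we have natural injections $\theta_Z=\eta_{\Delta Z}\colon Z\to G\Delta Z$. The weight $G\Delta G$ lies in $\Phi[\K]$, and naturality of $\eta$ shows that it equalises
\[
u_M=G(\bar\eta_M),\quad v_M=\theta_{GM}\ \colon\ GM\rightrightarrows G\Delta GM .
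\]
If $t\in GM$ is outside the image of $\eta_M$, choose $a,b\colon GM\to2$ which agree on that image and differ at $t$. Then $\Delta a\circ\bar\eta_M=\Delta b\circ\bar\eta_M$, so $G\Delta a$ and $G\Delta b$ agree at $u(t)$. At $v(t)$ they take the distinct values $\theta_2(at)$ and $\theta_2(bt)$. Hence $u(t)\ne v(t)$.
\end{proof}

\begin{Lem}\label{lem:cover}
Let $\mathcal A$ and $\mathcal B$ be subcategories of a topos, with $\mathcal A$ closed under finite limits and $\mathcal B$ being $Q$-closed. If each object of $\mathcal A$ is a quotient of one in $\mathcal A\cap\mathcal B$, then $\mathcal A\subset\mathcal B$.
\end{Lem}
\begin{proof}
Given $F\in\mathcal A$, choose epimorphisms $W\to F$ and $W'\to W\times_FW$ with $W,W'\in\mathcal A\cap\mathcal B$. Then $W\times_FW$ is the image of $W'\to W\times W$, so it lies in $\mathcal B$, and hence so does the quotient $F$.
\end{proof}

We now introduce the first two test categories. Let $\T_1$ be the category of finite pointed sets. It lies in the topos of sets with an idempotent endomorphism, as the finite objects with exactly one fixed point. The underlying set and the set of fixed points are both inverse image functors, so $\T_1$ is closed under all coherent connected weights. Let $\T_2=\{0,1\}\subset\Set$ be the two-element chain. For a class $\Phi$ of coherent weights,
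\begin{equation}\label{eq:two}
\text{if neither $\T_1$ nor $\T_2$ is $\Phi$-closed, then $\Phi$ entails a set with at least two elements.}
\end{equation}
Here sets are viewed as weights on the terminal category $1$. Indeed, $\Phi[1]$ is otherwise either $\{0,1\}$ or $\{1\}$, and in the latter case each weight in $\Phi$ is connected.

Call a functor on finite sets or setoids \emph{nearly constant} if it inverts all maps between non-empty ones. A nearly constant $F\in\PP\Ob$ amounts to a function $F\emptyset\to F1$. Subsets of a setoid $Y$ are given the induced relation. A non-empty subset $Y'$ is then a retract of $Y$, so that for $F\in\PP\Eq$ we may regard $FY'$ as a subset of $FY$.

\begin{Thm}\label{thm:general}
A class $\Phi$ of weights characterises pretoposes if and only if its members are coherent and it entails:
\begin{enumerate}
\item[(a)] some set with at least two elements;
\item[(b)] some $F\in\PP\Ob$ which has $F\emptyset\neq\emptyset$ and is not nearly constant;
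\item[(c)] some $F\in\PP\Eq$ which fails to preserve a non-empty intersection of two subsets of a finite setoid.
\end{enumerate}
For any $\Phi$, coherent or not, (a) and (b) imply that $\Phi$ entails $0$ and $+$, and all three imply that it entails $Q$ as well.
\end{Thm}
\begin{proof}
We start with the last sentence. By (a), on taking powers and equalisers, $\Phi$ entails every finite set. Let $F$ be as in (b). There is a non-empty $n$ for which $Fn\to F1$ is not injective, and hence there are $t\in Fn$ and a constant map $c\colon n\to n$ with $Fc(t)\ne t$. Put $G=F(n\times X)$, and define $\eta\colon X\to G$ by letting $\eta_Z(x)$ be the image of $t$ under $i\mapsto(i,x)$. If $x\neq x'$, consider the map $n\times Z\to n$ sending each $(i,x)$ to $i$ and all else to the value of $c$. It carries $\eta(x)$ to $t$ and $\eta(x')$ to $Fc(t)$. So $\eta$ is monic, and by Lemma~\ref{lem:equaliser} is the equaliser of some $u,v\colon G\rightrightarrows G'$ in $\Phi[\Ob]$. Now $G+G=2\times G$ is entailed, and hence so is the equaliser $G+X$ of $[u,u]$ and $[u,v]$. As $G\emptyset\ne\emptyset$, the functor $G$ has a global element, and so $1+X$ is entailed, being a retract of $G+X$. Finally, a coproduct $Y+Z$ is the pullback of $(1+Y)\times(1+Z)\to2\times2$ along $\{(1,0),(0,1)\}\subset2\times2$. So $\Phi$ entails $+$.

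Now let $F$ be as in (c). There are $Y_1,Y_2\subset Y$ with $Y_0=Y_1\cap Y_2\ne\emptyset$, and $t\in FY_1\cap FY_2$ not in $FY_0$. We may take $Y_1$ minimal subject to $Y_0\subset Y_1$ and $t\in FY_1$. Choose $x\in Y_1\setminus Y_0$ and put $Z=Y_1\setminus\{x\}$, so that $Z\ne\emptyset$ and $t\notin FZ$. Since $x\notin Y_2$, two maps out of $Y$ which differ only at $x$ have the same effect on $t$. If $x$ were equivalent to some $z\in Z$, then comparing the identity with the map moving $x$ to $z$ would give $t\in FZ$. So $Y_1=Z+\{x\}$ as setoids.

For a finite setoid $W$ and $w\in W$, let $\tau(w)\in F(Z+W)$ be the image of $t$ under the map $Y_1\to Z+W$ fixing $Z$ and sending $x$ to $w$. This map extends to $Y$, with the class of $x$ going to $w$ and all other classes going into $Z$. If $w\sim w'$, we may change the value of the extension at $x$ alone to $w'$; so $\tau(w)=\tau(w')$. If $w\not\sim w'$, take a map $Z+W\to Y_1$ which fixes $Z$, sends the class of $w$ to $x$, and sends the rest of $W$ to a point of $Z$. It carries $\tau(w)$ to $t$ and $\tau(w')$ into $FZ$; so $\tau(w)\ne\tau(w')$. Thus $\tau$ induces a monomorphism $Q\to F(Z+{-})$. Its codomain is entailed, since finite coproducts are, and so $Q$ is entailed by Lemma~\ref{lem:equaliser}.

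With Proposition~\ref{prop:valid}, this proves that the conditions are sufficient. Conversely, let $\Phi$ characterise pretoposes. Its members are coherent by that proposition, and (a) holds by~\eqref{eq:two}, since $\T_1$ and $\T_2$ are not pretoposes. In the pretopos $\Phi[\Ob]$, the object $X$ embeds in one with a global element, which gives (b). In the pretopos $\Phi[\Eq]$, the relation $R$ is a kernel pair, so $Q$ is entailed by Lemma~\ref{lem:equaliser}. This gives (c), since $Q$ does not preserve the intersection of $\{x,z\}$ and $\{x',z\}$ when $x\ne x'$ and $x\sim x'\not\sim z$.
\end{proof}

This criterion concerns everything that $\Phi$ entails. We next show that, given Barr-exactness, it can be replaced by a finite test on the members of $\Phi$ themselves. The two remaining test categories consist of finitely generated functors $\Fin\to\Set$:
\[
\T_3=\{F: F\emptyset=\emptyset\text{ or $F$ is constant}\},\qquad
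\T_4=\{F: F\emptyset=\emptyset\text{ or $F$ is nearly constant}\}.
\]
Both are $Q$-closed. To see this, note that if a finite limit, or a quotient by an equivalence relation, is non-empty at $\emptyset$, then so are all the functors from which it is formed. Neither is a pretopos, since in neither does $X$ embed in an object with a global element. Thus all four $\T_i$ are Barr-exact, and none is a pretopos.

\begin{Thm}\label{thm:four}
For a class $\Phi$ of weights, the following are equivalent:
\begin{enumerate}
\item[(i)] the pretoposes are precisely the Barr-exact, $\Phi$-exact categories;
\item[(ii)] the members of $\Phi$ are coherent, and none of $\T_1,\dots,\T_4$ is $\Phi$-exact;
\item[(iii)] the members of $\Phi$ are coherent, and none of $\T_1,\dots,\T_4$ is $\Phi$-closed.
\end{enumerate}
\end{Thm}
\begin{proof}
We have (i) $\Rightarrow$ (ii) by Proposition~\ref{prop:valid} and the preceding remarks, and (ii) $\Rightarrow$ (iii) is immediate. Assume (iii). We may suppose that $Q\in\Phi$, and must show that $\Phi$ entails $0$ and $+$. Condition (a) of Theorem~\ref{thm:general} holds by~\eqref{eq:two}, so suppose for a contradiction that (b) fails, that is, $\Phi[\Ob]\subset\T_4$.

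Each object of $\T_3$ is a quotient of some $k\times X^n$, so $\T_3\subset\Phi[\Ob]$ by Lemma~\ref{lem:cover}. The inclusion is strict, as $\T_3$ is not $\Phi$-closed. So $\Phi$ entails a nearly constant $F$ with $F\emptyset\ne\emptyset$ for which $F\emptyset\to F1$ is not bijective. We may suppose that this function is not surjective: if it is not injective, replace $F$ by the kernel pair of the canonical map to $F$ from the constant functor at $F\emptyset$. Then $1+U$ is a retract of $F$. Each object of $\T_4$ outside $\T_3$ is a quotient of some $k\times(1+U)$, so Lemma~\ref{lem:cover} gives $\T_4=\Phi[\Ob]$. But $\T_4$ is not $\Phi$-closed.
\end{proof}

For example, the initial object of $\T_1$ is not strict, while $\T_2$, $\T_3$ and $\T_4$ are not amalgamable; this is the instance found in~\cite{Garner}. On the other hand, $\T_3$ is closed under $Q$ and contains $1+1$. So these two weights do not characterise pretoposes, which answers the question in~\cite{DY}.

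\medskip
We turn to diexactness. For a subobject $Y\rightarrowtail Z$ in a topos, write $Z/Y$ for the pushout of $1\leftarrow Y\to Z$, with base point $*$. Let $H=X^2/X\in\PP\Ob$ be obtained in this way from the diagonal. For a subterminal $E$ and $k\geqslant1$, write $k_E$ for $k$ copies of $1$ glued along $E$. In $\PP\Mo$ and $\PP\Sp$, the functor $C$ is represented by the terminal model, so it has a unique map to each connected $F$.

The first test category is $\Sc_1=\T_2$. The others consist of those finitely generated, \emph{connected} functors $F$ which satisfy the following conditions.
\begin{itemize}
\item $\Sc_2\subset\PP\Ob$: on non-empty sets, $F$ is isomorphic to $X^n$ for some $n\geqslant0$. Equivalently, $F$ is representable or nearly constant.
\item $\Sc_3\subset\PP\Ob$: either $F\emptyset=\emptyset$ or $F$ is nearly constant.
\item $\Sc_4\subset\PP\Mo$: any two maps $A\to F$ agree on $A\times P$.
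\item $\Sc_5\subset\PP\Sp$: there is no map $A\to F$, or there is no map $B\to F$, or the map $C\to F$ factors through $P$.
\end{itemize}
The only equivalence relations on $C$ are the diagonal and $C^2$, so the very last condition says that $C\to F$ is not monic.

Each $\Sc_i$ is $Q$-closed. For $\Sc_2$, the functors $X^n$ on non-empty sets form a copy of $\Fin^{\mathrm{op}}$ which is closed under finite limits. An equivalence relation on $X^n$ in it is defined by equations $x_i=x_i'$, for $i$ in some $I\subset n$, and has quotient $X^I$ on non-empty sets. The categories $\Sc_3$, $\Sc_4$ and $\Sc_5$ are closed under finite products, non-empty subfunctors and quotients; for quotients in the last two cases, use that $A$ and $B$ are representable, hence projective.

No $\Sc_i$ is diexact. In a diexact category, monomorphisms are regular, subobject lattices are distributive, and spans of monomorphisms have cocones of monomorphisms. But $0\to1$ is not regular in $\Sc_1$, nor is $C\to A$ in $\Sc_4$. The subobjects of $X^3$ in $\Sc_2$ form the non-distributive lattice of partitions of a three-element set. And there is no cocone of monomorphisms under $1\leftarrow U\to H\times U$ in $\Sc_3$, or under the generic span in $\Sc_5$.

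\begin{Thm}\label{thm:five}
For a class $\Phi$ of weights, the following are equivalent:
\begin{enumerate}
\item[(i)] the diexact categories are precisely the Barr-exact, $\Phi$-exact categories;
\item[(ii)] the members of $\Phi$ are coherent and connected, and none of $\Sc_1,\dots,\Sc_5$ is $\Phi$-exact;
\item[(iii)] the members of $\Phi$ are coherent and connected, and none of $\Sc_1,\dots,\Sc_5$ is $\Phi$-closed.
\end{enumerate}
\end{Thm}
In the proof, the failure of each test supplies enough operations to generate the next test category. We call a construction \emph{available} if every $\Phi[\K]$ is closed under it. A \emph{regular} subobject is an equaliser of two maps in the $\Phi[\K]$ at hand.
\begin{proof}
As before, only (iii) $\Rightarrow$ (i) needs proof. We may suppose that $Q\in\Phi$, so that images are available, and must show that $\Phi$ entails $D$. All entailed weights are finitely generated and connected.

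\emph{Step 1: $\Sc_2\subset\Phi[\Ob]$.} As $\Sc_1$ is not $\Phi$-closed, there are $\varphi\in\Phi$ and a model $M$ in $\{0,1\}$ for which $\varphi(M)$ has at least two elements. The map from $M$ to the terminal model may be seen as a model in nearly constant functors, with values in $\{U,1\}\subset\Phi[\Ob]$. Applying $\varphi$ gives the nearly constant functor $\varphi(M)\to1$. Together with $U$, the retracts of its finite powers include all nearly constant objects of $\Sc_2$. This proves the inclusion. By substitution, $k_E$ is available for subterminal $E$, and hence $E\to1$ is regular.

\emph{Step 2: $\Sc_3\subset\Phi[\Ob]$.} As $\Sc_2$ is not $\Phi$-closed, there is some $F\in\Phi[\Ob]\setminus\Sc_2$. We claim that $\Phi$ entails a subfunctor of some $X^n$, with $n\geqslant1$, which is not defined by equations between coordinates. Suppose not. Given $s\colon X^n\to F$ and $t\colon X^m\to F$ with $n,m\geqslant1$, pull back the image of $F(X\times X)\to F\times F$ along $s\times t$. The resulting subfunctor of $X^{n+m}$ contains $(x,y)$ whenever $x=(c,\dots,c)$ is constant. Indeed, $t((c,y_1),\dots,(c,y_m))$ has projections $t(c,\dots,c)$ and $t(y)$, and $t(c,\dots,c)=s(x)$ because $F1=1$. Likewise it contains $(x,y)$ whenever $y$ is constant. No non-trivial equation holds for all these tuples, so the subfunctor is all of $X^{n+m}$. Taking $x$ and $y$ injective, hence split monic, we find one element of $F$ which generates both $s$ and $t$. Therefore the finitely generated $F\times U$ is a quotient of a single $X^n$. The kernel pair is entailed, so is defined by equations, and $F\in\Sc_2$. This contradiction proves the claim.

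Let $W\subset X^n$ be as in the claim. Membership of a tuple in $W$ depends only on its kernel, an equivalence relation on $n$. The kernels which occur form a non-empty upper set with no least element. So there are $\sigma$ and $\tau$ which occur while $\sigma\cap\tau$ does not. Choose $v,w\colon n\to\{0,1\}^k$ with kernels $\sigma$ and $\tau$. Define $X^4\to(X^{2k})^n$ by sending $(x_0,x_1,y_0,y_1)$ to the tuple with $i$th entry
\[
(x_{v(i)_1},\dots,x_{v(i)_k},y_{w(i)_1},\dots,y_{w(i)_k}).
\]
The kernel of this tuple contains $\tau$ if $x_0=x_1$, contains $\sigma$ if $y_0=y_1$, and is otherwise $\sigma\cap\tau$. Pulling back $W(X^{2k})$, we find that the subfunctor of $X^4$ defined by ``$x_0=x_1$ or $y_0=y_1$'' is entailed.

Hence the union of two split subobjects of an object $Z$ is available: if $e,e'$ are the corresponding idempotents, pull back along $z\mapsto(z,ez,z,e'z)$. So also is the pushout of two split monomorphisms $Z\leftarrowtail Y\rightarrowtail Z'$, since it is the union in $Z\times Z'$ of the graphs of $Z\to Y\to Z'$ and $Z'\to Y\to Z$. Now an object of $\Sc_3$ which is empty at $\emptyset$ is a quotient of finitely many $X^{n_i}$, with $n_i\geqslant1$, glued along their diagonals. Lemma~\ref{lem:cover} completes the step.

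\emph{Step 3: the following are available.}
\begin{enumerate}
\item[($\alpha$)] The union of any subobject with a regular one.
\item[($\beta$)] The object $Z/Y$, for $Y\rightarrowtail Z$ regular.
\item[($\gamma$)] The pushout of a monomorphism and a split monomorphism.
\end{enumerate}
As $\Sc_3$ is not $\Phi$-closed, there is some $F\in\Phi[\Ob]\setminus\Sc_3$. It has a global element $*$, and an element $t\neq*$ of some $Fn$ with $n\geqslant1$. Observe that if $Y\ne\emptyset$ and $Y'$ are disjoint subsets of $Z$, then the images of $FY$ and $FY'$ in $FZ$ meet only in $*$. For an endomorphism of $Z$ which fixes $Y$ and is constant on $Y'$ fixes the first image and, as $F1=\{*\}$, sends the second to $*$.

Let $G\in\Sc_3$ be $n$ copies of $X^2$ glued along the diagonal, and write $(x,y)_i$ for the elements of the $i$th copy. Put $J=F\circ G$, and let $e\colon X^2\to J$ send $(x,y)$ to the image of $t$ under $i\mapsto(x,y)_i$. If $x=y$ this map is constant, so $e(x,y)=*$. If $x\neq y$ it is split monic, so $e(x,y)\ne*$. By our observation, $e$ is injective off the diagonal.

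In $\Phi[\Mo]$, pull back the image of $J(C\times A)\to J(A\times A)$ along
\[
A^3\to J(A\times A),\qquad (a,x,y)\mapsto e((a,x),(a,y)).
\]
The result contains $(a,x,y)$ if $a\in C$ or $x=y$. Otherwise the elements $((a,x),(a,y))_i$ lie outside $G(C\times A)$, and by the observation it does not contain $(a,x,y)$. Thus the relation ``$a\in C$ or $x=y$'' is entailed.

For ($\alpha$), let $Y\rightarrowtail Z$ and $f,g\colon Z\rightrightarrows Z'$ be given. Evaluate this relation at $Y\times Z'\rightarrowtail Z\times Z'$, and pull back along $z\mapsto((z,fz),(z,fz),(z,gz))$. For ($\beta$), let $Y$ be the equaliser of $f$ and $g$. Then $Z/Y$ is the union in $J(Z\times Z')$ of the split subobject $*$ with the image of $z\mapsto e((z,fz),(z,gz))$. For ($\gamma$), let $W\leftarrowtail Y\rightarrowtail V$ be given, with a retraction $r\colon V\to Y$. The pushout is the union in $W\times(V/Y)$ of the split subobject $W\times\{*\}$ with the image of $v\mapsto(rv,[v])$.

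\emph{Step 4: $\Sc_4\subset\Phi[\Mo]$.} The representables in $\PP\Mo$ are the $A^n\times C^m$. Given $F\in\Sc_4$, choose a finite generating family consisting of $l$ global elements, $k$ maps $A^{n_i}\to F$ with $n_i\geqslant1$, and at least one map from a representable with $m\geqslant1$. We may suppose that $k\geqslant1$ if $l\geqslant1$. Glue the representables of the last kind along the split monomorphisms from $C$, obtaining $V\in\Phi[\Mo]\cap\Sc_4$ and a map $V\to F$. If $k=0$, this is epimorphic.

If $k\geqslant1$, the $k$ composites of the diagonals $A\to A^{n_i}$ with the maps to $F$ agree on $A\times P$, and so induce $A\times k_P\to F$. Attach each $A^{n_i}$ to $A\times k_P$ by identifying its diagonal with the $i$th copy of $A$, and attach $V$ along $C\subset A\times P$. By ($\gamma$) the result $W$ is entailed, and it comes with a map $W\to F$. Its only maps from $A$ are the $k$ diagonals, so $W\in\Sc_4$. If $l=0$, then $W\to F$ is epimorphic.

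If $l\geqslant1$, note that $A\times P$ is regular in $W$, being the intersection of a split subobject $A$ with $W\times P$. So $W/(A\times P)$ is entailed. As $F\in\Sc_4$, the map $W\to F$ agrees on $A\times P$ with the first global element, and hence induces $W/(A\times P)\to F$. The global elements agree on $P$, since $C\to F$ is unique, and so induce $l_P\to F$. Identifying the base point of $W/(A\times P)$ with the first point of $l_P$ gives an entailed functor which covers $F$. Its maps from $A$ are the diagonals and the constants, so it lies in $\Sc_4$. In every case Lemma~\ref{lem:cover} applies.

\emph{Step 5: $\Sc_5\subset\Phi[\Sp]$.} As $\Sc_4$ is not $\Phi$-closed, there are two maps $A\rightrightarrows F$ in $\Phi[\Mo]$ which do not agree on $A\times P$. The non-empty subfunctors of $A$ are $C\subset A\times P\subset A$, so their equaliser is $C$. By substitution every monomorphism is regular, and thus all binary unions and all $Z/Y$ are available.

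Suppose we are given monomorphisms $Y\rightarrowtail W_i$, for $1\leqslant i\leqslant r$, and maps $W_i\to N$ which restrict to one and the same monomorphism on $Y$. Then the gluing of the $W_i$ along $Y$ is available. Indeed, $W_i$ embeds in $N\times\prod_jW_j/Y$, using the base point for $j\ne i$. Any two of the images meet exactly in $Y$, so the gluing is their union.

Let $F\in\Sc_5$ be generated by finitely many representables $W_i=A^{n_i}\times B^{m_i}\times C^{k_i}$. If there is no map $B\to F$, then $n_i+k_i\geqslant1$ for all $i$. We may then glue the $W_i$ along $Y=C$, taking $N=A$. The result covers $F$ and receives no map from $B$. The case where there is no map $A\to F$ is symmetric. If $C\to F$ factors through $P$, then $F$ is covered by the pushouts $W_i+_CP$. These are entailed, being the images of the maps $W_i\to W_i/\mathrm{im}(C)$. We glue them along $Y=P$, taking $N=1$, and again obtain a cover in $\Sc_5$. Now apply Lemma~\ref{lem:cover}.

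To finish, as $\Sc_5$ is not $\Phi$-closed, there is some $F\in\Phi[\Sp]$ which receives maps from $A$ and $B$, and for which $C\to F$ is monic. The two maps agree on $C$ and so induce $\eta\colon D\to F$. At the identity span on $2$, this is the injection $C\to F$. Any two distinct elements of $D(M)$ are separated by a map from $M$ to that span. So $\eta$ is monic, and $\Phi$ entails $D$ by Lemma~\ref{lem:equaliser}.
\end{proof}

As an application, we weaken the hypothesis of amalgamability in Garner's second theorem.

\begin{Cor}
A Barr-exact category is diexact if and only if each span of regular monomorphisms, and each span $1\leftarrow E\to1$ with $E$ subterminal, has a pushout which is stable and is a pullback.
\end{Cor}
\begin{proof}
Suppose that a span of monomorphisms has a stable pushout which is a pullback. As in~\cite{Garner}, pulling back along either coprojection shows it to be monic. The two coprojections form a cover for the canonical topology, so the embedding into canonical sheaves preserves the pushout. It is therefore enough to see that no $\Sc_i$ is closed under both of the coherent connected weights in question. In $\Sc_1$, $\Sc_2$ and $\Sc_3$, use respectively the spans $1\leftarrow0\to1$, $X^2\leftarrow X\to X^2$ and $1\leftarrow U\to H\times U$. In $\Sc_4$, put $Z=A+_CP$. Then $Z\times P$ is regular in both $Z$ and $(Z\times P)/P$, and the pushout is $A/C\notin\Sc_4$. In $\Sc_5$, the generic span is regular, since $A+_CA$ and $B+_CB$ lie in $\Sc_5$.
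\end{proof}

We now show that the numbers four and five are exact. A \emph{cyclic operation of arity $p$} on $Z$ will mean a map $Z^p\to J$ which is invariant under cyclic permutation of its arguments and is monic on the diagonal. An example is the projection to the object $\Cyc_p(Z)$ of orbits. Such an operation is finite-limit structure, so a colimit required only of objects which carry one is again given by a weight.

\begin{Prop}\label{prop:maximal}
Amongst classes of coherent weights which contain $Q$ and do not characterise pretoposes, exactly four are maximal, and any two of these together characterise pretoposes. The same holds for coherent connected weights and diexact categories, with five in place of four. Hence no shorter lists of categories could serve in condition (ii) of Theorems~\ref{thm:four} and~\ref{thm:five}.
\end{Prop}
\begin{proof}
Let $\Psi_i$ be the class of all weights of the relevant kind under which the $i$th test category is closed. By the two theorems, the classes in question are those containing $Q$ and contained in some $\Psi_i$. All the assertions follow once we know that $\Psi_i\not\subset\Psi_j$ for $i\ne j$. For the last one, note that any list must contain a $\Psi_i$-exact category for each $i$, and that no member of it can serve for two values of $i$.

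Consider first the $\T_i$. The weight $D$ lies only in $\Psi_1$, and $0$ lies in all but $\Psi_1$. The weight $2$ lies in $\Psi_3$ and $\Psi_4$ but not $\Psi_2$, and the reverse is true of $H$. The weight $E\mapsto2_E$ lies in $\Psi_4\setminus\Psi_3$. Finally, take the weight which forms $Z+1$ when $Z$ is equipped with maps to and from the equaliser $E$ of a pair $1\rightrightarrows J$. In $\T_3$ the functor $J$ is constant, so $E$ is $0$ or $1$, and so $Z$ is constant. In $\T_4$ we may take $J=2_U$ and $Z=U+X$. This weight therefore lies in $\Psi_3\setminus\Psi_4$.

For the $\Sc_i$, the following table covers all pairs. Its last three rows refer to a span $Z\leftarrowtail Y\rightarrowtail Z'$ with the extra structure indicated.
\begin{center}\small
\begin{tabular}{rlll}
&weight&in $\Psi_i$ for&not in $\Psi_j$ for\\ \hline
1&$2_E$, for $E$ subterminal&$2,3,4,5$&$1$\\
2&$\Cyc_2$&$1,3,4,5$&$2$\\
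3&$H$&$1,4,5$&$3$\\
4&cokernel pair of a monomorphism $Y\to Z$&$3,5$&$4$\\
5&the same, with $Y$ an equaliser of two global elements&$1$&$4$\\
6&$D$, with binary cyclic operations on $Z$ and $Z'$&$2$&$3,4,5$\\
7&$D$, with the diagonals of $Z,Z'$ pullbacks of global elements&$3$&$5$\\
8&$D$, with $Y\to Z\times Z'$ an equaliser&$1,4$&$5$
\end{tabular}
\end{center}
The entries for $\Sc_1$ are immediate, its regular monomorphisms being invertible. Row~1 holds because a connected subterminal contains $U$ or $P$, as the case may be. Row~2 holds by closure under quotients, and because $\Cyc_2(2)$ has three elements. In row~3, maps $A\to Z^2$ in $\Sc_4$ send $A\times P$ into the diagonal, and $C\to H(Z)$ is always constant. In row~4, $Z+_YZ$ has maps to and from $Z$, and is nearly constant if $Z$ is; but $A+_CA\notin\Sc_4$. For row~5, take $P\to A+_CP$.

In row~6 for $\Sc_2$, a symmetric map $X^{2n}\to X^m$ with $n\geqslant1$ has $m=0$, so $Z$ and $Z'$ must be nearly constant. The same conclusion holds in row~7 for $\Sc_3$, because an object of $\Sc_3$ with a global element is terminal on non-empty sets. In row~8 for $\Sc_4$, any map $A\to Z\times Z'$ sends $A\times P$ into the equaliser $Y$. So a map $A\to Z$ and a map $A\to Z'$ agree on $A\times P$ in the pushout, which therefore lies in $\Sc_4$. For the last column of rows~6--8, rows~2--4 show that in the categories named, every span of monomorphisms carries the extra structure; and these categories are not $D$-closed.
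\end{proof}

It remains to ask whether Barr-exactness can be dropped from Theorems~\ref{thm:four} and~\ref{thm:five}. A \emph{test set for pretoposes} is a set of finitely complete categories, none a pretopos, such that a class $\Phi$ of coherent weights characterises pretoposes whenever none of them is $\Phi$-exact. Test sets for diexact categories are defined in the same way, using coherent connected weights.

\begin{Thm}\label{thm:continuum}
The least cardinality of a test set, whether for pretoposes or for diexact categories, is $2^{\aleph_0}$. This remains true if one tests only classes which contain the weights for images and for pushouts along monomorphisms, together with $0$ and $+$ in the case of pretoposes.
\end{Thm}
\begin{proof}
If $\Phi$ entails $Q$, the four or five categories above suffice. If it does not, then by Lemma~\ref{lem:equaliser} the $\Phi$-exact category $\Phi[\Eq]$ is not Barr-exact. There are only countably many coherent weights on $\Eq$ up to isomorphism, and so at most $2^{\aleph_0}$ possibilities for $\Phi[\Eq]$. This gives the upper bound.

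For each prime $p$, let $Q_p$ be the weight which forms the quotient of a setoid whose underlying object carries a cyclic operation of arity $p$. For a non-empty set $\Pi$ of primes, let $\Phi_\Pi$ consist of the weights listed in the statement, the $Q_p$ with $p\in\Pi$, and the $\Cyc_q$ with $q$ a prime not in $\Pi$. These are coherent, and are connected apart from $0$ and $+$. If $\Pi\ne\Pi'$, then $\Phi_\Pi\cup\Phi_{\Pi'}$ contains both $Q_p$ and $\Cyc_p$ for some $p$, and so entails $Q$. It also entails $D$. Thus a member of a test set is $\Phi_\Pi$-exact for at most one $\Pi$. The lower bound will follow if, for each $\Pi$, we find a $\Phi_\Pi$-exact category which is not Barr-exact.

Let $\C_\Pi\subset\PP\Eq$ consist of the finitely generated $F$ with the following property: whenever $p\in\Pi$ and $g$ is an automorphism of a finite setoid $Y$ with $g^p=1$ and with non-empty fixed set $Y^g$, we have $F(Y^g)=(FY)^g$. This category contains the representables. It is closed under finite limits, finite coproducts and pushouts along monomorphisms, since taking fixed points commutes with these. It is closed under subfunctors, and hence images, because $Y^g$ is a retract of $Y$. It is also closed under $\Cyc_q$ for $q\notin\Pi$. For suppose that $g$ fixes the orbit of a $q$-tuple $z$, so that $gz=cz$ for some cyclic permutation $c$. Then $z=g^pz=c^pz$, and since $p\neq q$ this gives $z=cz=gz$.

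Now let $p\in\Pi$, and let $m\colon Z^p\to J$ be a cyclic operation in $\C_\Pi$. Take a finite setoid $Y$, an element $y\in Y$ and $t\in ZY$. Let $Y'$ be the coproduct of $p$ copies of $Y$ and one further point, with $g$ permuting the copies cyclically. Let $t_1,\dots,t_p\in ZY'$ be the copies of $t$. Then $m(t_1,\dots,t_p)$ is fixed by $g$, and so comes from the value of $J$ at the further point. Apply the map $Y'\to Y$ which is the identity on each copy and sends that point to $y$. We find that $m(t,\dots,t)$ is fixed by the constant endomorphism of $Y$ at $y$. As $m$ is monic on the diagonal, so is $t$. Hence $Z$ is nearly constant, and therefore so is any quotient of it. Such a quotient lies in $\C_\Pi$, which is thus $Q_p$-closed.

So $\C_\Pi$ is $\Phi_\Pi$-exact. If it were Barr-exact, then $R$ would be a kernel pair in it, and closure under subfunctors would give $Q\in\C_\Pi$. But take $p\in\Pi$, and let $Y$ have two classes, one a singleton and the other of size $p$ and permuted cyclically by $g$. Then $Q(Y^g)$ has one element, whereas $(QY)^g$ has two.
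\end{proof}

\end{document}
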